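\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}

\title{The Hamiltonicity Exponent of Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the largest Hamiltonicity exponent of a connected Eulerian digraph on $n$ vertices is $\sqrt{n/2}+O(1)$. This improves both the upper and the lower bound of Col\'on and Urschel, which differ by a factor of $\log_2^2 n$.
\end{abstract}

\maketitle

\section{Preliminaries}

For a graph or digraph $G$, the power $G^k$ has an edge from $u$ to $v\ne u$ whenever the distance from $u$ to $v$ in $G$ is at most $k$. The least $k$ for which $G^k$ is Hamiltonian is the \emph{Hamiltonicity exponent} of $G$. This exponent is at most three for connected undirected graphs \cite{Kar,Sek} and at most two for two-connected ones \cite{Fle}, but it can be as large as $\lceil n/2\rceil$ for strongly connected digraphs on $n$ vertices \cite{SW}. Eulerian digraphs lie between these extremes. Let $h(n)$ be the largest Hamiltonicity exponent of a connected $n$-vertex Eulerian digraph. Col\'on and Urschel \cite{CU} proved that $h(n)\le\lceil\frac12\sqrt n\log_2^2n\rceil$, and that $h(n)>\lfloor\sqrt n/2\rfloor$ for infinitely many $n$. To our knowledge, neither bound has been improved since. We determine $h(n)$ up to an additive constant.

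\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$,
$$\sqrt{n/2}-\tfrac14<h(n)\le\sqrt{n/2}+C.$$
\end{theorem}

The constant $C$ given by our proof is large, and we do not determine the exact value of $h(n)$. The lower bound is Example \ref{ex:lower}. The upper bound in \cite{CU} comes from a decomposition of minimally Eulerian digraphs into short directed paths (dipaths). We also remove the logarithmic factor from that statement, with a small explicit constant (Proposition \ref{prop:decomp}).

From \cite{CU} we take the reduction to minimally Eulerian digraphs and the observation that deleting a spanning tree makes them acyclic. Proposition \ref{prop:sparse} is a local version of the edge bound proved there. Proposition \ref{prop:decomp} combines it with the method of An, Kleinberg, and Shmoys \cite{AKS} for shortcutting circuits by Hall's theorem, and Proposition \ref{prop:order} uses an argument of Perrot and Pham \cite{PP}. All proofs are included.

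\subsection{Notation, Definitions, and Basic Results}

Digraphs have no loops or parallel edges, but may have pairs of opposite edges. Let $G=(V,A)$ be a connected Eulerian digraph on $n\ge2$ vertices, and put
$$q=\sqrt{n/2}.$$
For $U\subseteq V$, let $e(U)$ be the number of edges with both ends in $U$. Let $\partial(U)$ be the number of edges entering $U$, which is also the number leaving $U$. We write $d(u,v)$ for the distance from $u$ to $v$. For $X\subseteq V$, the ball $B_j(X)$ and the layer $L_j(X)$ consist of the vertices at distance at most $j$ and exactly $j$ from $X$, respectively. An edge leaving $B_j(X)$ runs from $L_j(X)$ to $L_{j+1}(X)$, so
\begin{equation}\label{eq:layers}
\partial(B_j(X))\le|L_j(X)|\,|L_{j+1}(X)|.
\end{equation}

We call $G$ \emph{minimally Eulerian} if deleting the edges of any directed cycle (dicycle) disconnects it. Every connected Eulerian digraph has a spanning minimally Eulerian subgraph, so it suffices to prove upper bounds for these. Given an ordering of $V$, an edge $uv$ is \emph{forward} if $u$ precedes $v$, and \emph{backward} otherwise. If $G$ is minimally Eulerian and $T\subseteq A$ is a spanning tree (ignoring directions), then $G-T$ is acyclic. Hence $V$ has an ordering in which all backward edges belong to $T$.

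\begin{proposition}\label{prop:sparse}
If $G$ is minimally Eulerian, then $e(U)<(2q+1)|U|$ for every nonempty $U\subseteq V$. In particular, $e(U)\le3q|U|$.
\end{proposition}

\begin{proof}
Order $V$ as above. Each initial segment is entered only by edges of $T$, so fewer than $n$ edges leave it. List $U$ in order as $u_1,\dots,u_t$, suppose that it contains $m$ forward edges, and call $j-i$ the span of a forward edge $u_iu_j$. Summing over the initial segments ending at $u_1,\dots,u_t$ shows that the total span is at most $nt$. At most $t$ edges have any given span, so the $i$th smallest span is at least $i/t$. Thus $m^2/(2t)\le nt$, that is, $m\le2qt$. The backward edges in $U$ form a forest, so there are fewer than $t$ of them.
\end{proof}

This already gives the correct order of magnitude.

\begin{proposition}\label{prop:decomp}
If $G$ is minimally Eulerian, then its vertices can be arranged in a cyclic order so that $A$ splits into $n$ dipaths, one from each vertex to the next, all of length at most $2\lceil\sqrt{2n}\,\rceil+2$.
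\end{proposition}

\begin{proof}
Let $\ell=\lceil2q\rceil+1$. Cut an Euler circuit starting at a vertex $v$ into full segments of $\ell$ edges and a shorter remainder. By Proposition \ref{prop:sparse}, any $t\ge1$ full segments contain more than $t$ vertices. By Hall's theorem, we can mark a position in each full segment so that the marked vertices are distinct and different from $v$. Also mark the starting position and one occurrence of each remaining vertex. The $n$ marks cut the circuit into trails of length at most $2\ell$. If one of these trails repeated a vertex, then we could cut a dicycle out of it and still have a spanning circuit, contrary to minimality.
\end{proof}

For the sharp bound we need a better ordering.

\begin{proposition}\label{prop:order}
If $G$ is minimally Eulerian, then $V$ has an ordering with fewer than $n$ backward edges in which every vertex except the last is the tail of a forward edge.
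\end{proposition}

\begin{proof}
Among the orderings with fewer than $n$ backward edges, choose one that maximizes the size of the set $U$ of vertices that can reach the last vertex along forward edges. Suppose that $U\ne V$. All $\partial(U)\ge1$ edges entering $U$ are backward. Move $V\setminus U$ in front of $U$, keeping the order within each set. These $\partial(U)$ edges become forward, and at most $\partial(U)$ edges become backward. The last vertex is unchanged and $U$ grows, a contradiction.
\end{proof}

\section{A Proof of Theorem \ref{thm:main}}

We begin with the upper bound. Since $h(n)<n$, we may assume that $n$ is larger than a suitable absolute constant. Fix a minimally Eulerian digraph $G$ and an ordering as in Proposition \ref{prop:order}, with last vertex $r$. For $u\ne r$, let $F(u)$ be the set of heads of forward edges leaving $u$. Put $F(r)=\{r\}$ and $F(S)=\bigcup_{u\in S}F(u)$.

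The plan is to choose a successor for each vertex $u$ by Hall's theorem, insisting that the walk from $u$ to its successor pass through $F(u)$. This lets us merge the resulting cycles at constant extra cost, provided that a small set of vertices is reserved. We then show that Hall's condition holds at distance $q+O(1)$, and finally that it survives the reservation.

\subsection{Merging Cycles}

A \emph{parent map} is a function $p:V\to V$ with $p(u)\in F(u)$ for all $u$. The edges from $u$ to $p(u)$, $u\ne r$, form a spanning tree directed towards $r$, and we call $u\neq r$ a \emph{child} of $p(u)$. Counting tree edges shows that
\begin{equation}\label{eq:enter}
\partial(U)\ge|S\setminus U|\qquad\text{whenever }p(S)\subseteq U.
\end{equation}
A \emph{hub set} for $p$ is a set $H\subseteq V\setminus\{r\}$, together with a chosen child $w^-$ of each $w\in H$, such that the vertices of $H$ have distinct parents, none of them in $H$. We write $H^-=\{w^-:w\in H\}$.

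\begin{lemma}\label{lem:merge}
For every parent map $p$ and integer $c\ge3$, there is a hub set $H$ with $|H|\le|p(V)|/(c-1)$ and the following property. If $K\geq 0$ is an integer and
\begin{equation}\label{eq:hall}
|B_K(p(S))\setminus H|\ge|S|\qquad\text{for all }S\subseteq V\setminus H^-,
\end{equation}
then $G^{K+c}$ is Hamiltonian.
\end{lemma}

\begin{proof}
We assign labels $\tau(w)\in\{0,\dots,c-1\}$, treating children before parents. A vertex without children gets label $0$. For any other vertex $w$, choose a child $w^-$. If $\tau(w^-)=c-1$, put $w^-$ into $H$ and reset its label to $0$. In either case, then set $\tau(w)=\tau(w^-)+1$.

Every vertex has at most one child in $H$. The parent of a hub has label $1<c-1$, so it never becomes a hub. Thus $H$ is a hub set. Each $w\in H$ starts a chain $w,w^-,(w^-)^-,\dots$ of $c-1$ vertices, originally labelled $c-1,\dots,1$. They all have children, and only $w$ is a hub. These chains are therefore disjoint subsets of $p(V)$, which gives the bound on $|H|$.

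By \eqref{eq:hall} and Hall's theorem, there is a bijection $\sigma:V\setminus H^-\to V\setminus H$ with $d(p(u),\sigma(u))\le K$. Extend it to a permutation of $V$ by setting $\sigma(w^-)=w$ for $w\in H$. Put $k=K+c$. For each $u$, define a walk with pauses $W_u(0),\dots,W_u(k)$ as follows. It is at $u$ at times $0,\dots,\tau(u)$ and at $p(u)$ at times $\tau(u)+1,\dots,c$. It then follows a shortest dipath to $\sigma(u)$ and stays there.

Form a directed multigraph $\Gamma$ on the pairs $(W_u(t),t)$. It has an edge from $(W_u(t),t)$ to $(W_u(t+1),t+1)$ for each $u$ and $0\le t<k$, and a \emph{return edge} from $(v,k)$ to $(v,0)$ for each $v\in V$. As $\sigma$ is a permutation, all indegrees in $\Gamma$ equal the corresponding outdegrees.

We claim that $\Gamma$ is connected. Let $u$ be a child of $w$. Both $W_u$ and $W_{w^-}$ pass through $(w,c)$. If $w\notin H$, then $\tau(w)=\tau(w^-)+1$, so both $W_{w^-}$ and $W_w$ pass through $(w,\tau(w))$. If $w\in H$, then a return edge joins the end of $W_{w^-}$ to the start of $W_w$. Hence $W_u$ and $W_w$ lie in the same component, and the claim follows.

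An Euler circuit of $\Gamma$ traverses each return edge once, and this puts $V$ in a cyclic order. Between consecutive return edges, the circuit projects to a walk of length at most $k$ in $G$. The cyclic order is thus a Hamilton dicycle of $G^k$.
\end{proof}

Next we show that balls grow at least quadratically for as long as Hall's condition fails.

\begin{lemma}\label{lem:growth}
Let $H$ be a (possibly empty) hub set for $p$. Let $S\subseteq V\setminus H^-$ and $X\supseteq p(S)$, and write $B_j=B_j(X)$. If $|B_m\setminus H|<|S|$, then
$$|B_m\setminus B_{m-t}|\ge t^2/25\qquad\text{for all integers }10\le t\le m.$$
\end{lemma}

\begin{proof}
Let $0\le j<m$. The set $p^{-1}(B_j)$ contains $S$, as well as $w^-$ for each $w\in H\cap B_j$. By \eqref{eq:enter}, it has at most $|B_j|+\partial(B_j)$ elements. Therefore
$$\partial(B_j)\ge|S|-|B_j\setminus H|>|B_m\setminus(B_j\cup H)|.$$
Of the hubs in $B_{m-1}\setminus B_j$, at most $\partial(B_j)$ have their parent in $B_j$. The others have distinct parents in $B_m\setminus(B_j\cup H)$. Hence $y_j:=|B_{m-1}\setminus B_j|$ satisfies $y_j\le3\partial(B_j)-2$. For $1\le j\le m-2$, Inequality \eqref{eq:layers} now gives
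$$y_{j-1}-y_{j+1}\ge2\sqrt{\partial(B_j)}\ge2\sqrt{(y_{j+1}+2)/3}\ge\sqrt{y_{j+1}}+\tfrac14.$$
That is, $\sqrt{y_{j-1}}\ge\sqrt{y_{j+1}}+\frac12$. Iterating, we obtain $\sqrt{y_{m-t}}\ge\frac12\lfloor\frac{t-1}2\rfloor\ge t/5$.
\end{proof}

\subsection{The Threshold for Hall's Condition}

Let $\kappa\ge0$ be the largest integer for which some $S_0\subseteq V$ satisfies
$$|B_\kappa(F(S_0))|<|S_0|.$$
It exists because $F(V)$ omits the first vertex and $G$ is strongly connected. Fix such a set $S_0$. In this subsection we write
$$B_j=B_j(F(S_0)),\qquad L_j=L_j(F(S_0)),\qquad I=S_0\setminus B_\kappa.$$
Every forward edge with tail in $S_0$ ends in $L_0$, and $r\notin S_0\setminus L_0$. Let $\beta_j$ be the number of backward edges with tail in $L_j$, so that $\sum_j\beta_j<n$.

\begin{lemma}\label{lem:threshold}
We have $\kappa\le q+400$. If $\kappa\ge q/2$, then also $\kappa\le\sqrt{|I|}+400$.
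\end{lemma}

\begin{proof}
We may assume that $\kappa\ge q/2$. Put $x_j=|L_j\setminus S_0|$ and $b=|B_\kappa\setminus S_0|$. Then $b<|I|$ and $b+|I|\le n$, so $b<q^2$.

Fix $j$, and let $g$ be the sum of the outdegrees (equivalently, indegrees) of the vertices in $S_0\cap L_{j+1}$. Counting the forward edges with tail in $S_0\setminus B_j$, all of which enter $B_j$, gives
$$\partial(B_j)\ge|S_0\setminus B_{j+1}|+g-\beta_{j+1}.$$
Among the edges leaving $B_j$, at most $\beta_j$ have their tail in $S_0$, at most $g$ have their head in $S_0$, and at most $x_jx_{j+1}$ have neither. Thus
$$x_jx_{j+1}\ge|S_0\setminus B_{j+1}|-\beta_j-\beta_{j+1}.$$
Let $m\le\kappa$ and $y=|S_0\setminus B_m|>0$. For $j<m$ it follows that
$$\tfrac12(x_j+x_{j+1})\ge\sqrt{x_jx_{j+1}}\ge\sqrt y-(\beta_j+\beta_{j+1})/\sqrt y,$$
and summing over $0\le j<m$ yields
\begin{equation}\label{eq:count}
b\ge\sqrt y\,(m-2n/y).
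\end{equation}

First take $m=\lfloor\kappa/2\rfloor$. Lemma \ref{lem:growth}, with any parent map and $H=\varnothing$, gives $y>|B_\kappa\setminus B_m|\ge q^2/400$. Since $n$ is large, \eqref{eq:count} implies that
$$|I|>b\ge\tfrac q{20}(m-1600)\ge q^2/100.$$
Now take $m=\kappa$, so that $y=|I|$. Then \eqref{eq:count} gives $\kappa\le b/\sqrt{|I|}+400\le\sqrt b+400$, which proves both statements.
\end{proof}

For the rest of the proof, set
$$K=\lceil q\rceil+411,\qquad\Delta=K-\kappa\ge11,\qquad\eps=10^{-4}.$$
If $\Delta$ is of order $q$, then Lemma \ref{lem:growth} will provide enough room for the hubs. Otherwise $G$ resembles Example \ref{ex:lower}, and the next lemma will give a parent map that needs very few hubs.

\begin{lemma}\label{lem:structure}
There are absolute constants $M>0$ and $0<\eta\le1/2$ with the following property. If $\Delta\le\eta q$, then there are a partition $V=I\cup Y\cup R$, a function $\lambda:V\to[0,\kappa]$, and a vertex $z(u)\in F(u)$ for each $u\in Y$, such that
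\begin{enumerate}[\upshape(a)]
\item $|R|+|F(I)|+|z(Y)|\le M\Delta q\le\eps q^2$;
\item at most $4n$ edges have an end in $I$;
\item $\lambda=\kappa$ on $I$, and $Y^+:=\{u\in Y:\lambda(u)\ge\kappa/2\}$ has size at least $q^2/3$;
\item for each $u\in Y$, all but at most $15\eps q^2$ of the vertices $v$ with $\lambda(v)\ge\lambda(u)$ satisfy
$$d(z(u),v)\le\min\{\kappa,\ \lambda(v)-\lambda(u)+q/20\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
All implied constants are absolute and independent of $\eta$, which is chosen last. Put $\lambda(v)=j$ for $v\in L_j$, $j\le\kappa$, and $\lambda(v)=\kappa$ for $v\notin B_\kappa$.

\emph{Step 1: Most layers have size close to $q$.} Let $s=q-\Delta\ge q/2$. Then $\kappa\ge s+411$, so $|I|\ge s^2$ by Lemma \ref{lem:threshold}. For $0\le j<\kappa$, Inequalities \eqref{eq:layers} and \eqref{eq:enter} give $|L_j||L_{j+1}|\ge\partial(B_j)\ge s^2$. Hence the numbers
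$$a_j:=\tfrac12(|L_j|+|L_{j+1}|)-s$$
are nonnegative, and $s^2+\sum_j a_j\le|B_\kappa|\le n-s^2$. Since $n-2s^2\le4\Delta q$, we obtain
\begin{equation}\label{eq:excess}
\sum_{j<\kappa}a_j\le4\Delta q\qquad\text{and}\qquad|V\setminus(B_\kappa\cup I)|\le4\Delta q.
\end{equation}
In particular, any $O(\Delta)$ of the layers $L_0,\dots,L_\kappa$ contain $O(\Delta q)$ vertices in total. We use this repeatedly.

Call an index $0\le j<\kappa$ \emph{regular} if $|L_j|,|L_{j+1}|\le(1+\eps)s$. If one of the two layers has size $xs$ with $x>1+\eps$, then $a_j\ge s(x+x^{-1}-2)/2\ge\eps^2s/4$. So only $O(\Delta)$ indices are irregular, and a regular index exists when $\eta$ is small. For regular $j$, both layers have size at least $(1-\eps)s$, and the number of pairs in $L_j\times L_{j+1}$ that are not edges is at most
\begin{equation}\label{eq:missing}
(s+a_j)^2-s^2\le3sa_j\le3\eps s^2.
\end{equation}
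Moreover, $\partial(B_j)\le n$ for regular $j$, and all forward edges with tail in $I$ enter $B_j$. The outdegrees in $I$ therefore sum to at most $2n$, and so do the indegrees. This proves (b).

\emph{Step 2: Distances.} Call $z\in L_i$ \emph{rich} if $i$ and $i+1$ are regular and $z$ has at least $s/2$ outneighbors in $L_{i+1}$. We claim that there is an absolute constant $M'$ such that, for every rich $z\in L_i$,
\begin{equation}\label{eq:distance}
d(z,v)\le\lambda(v)-i+M'\Delta
\end{equation}
for all but $14\eps q^2+O(\Delta q)$ of the vertices $v$ with $\lambda(v)\ge i-1$.

From an Euler circuit, delete one forward edge leaving each vertex of $I$. This leaves $|I|\ge s^2$ edge-disjoint trails, which start in $L_0$ and end at distinct vertices of $I$. For each regular $j>i$ in turn, we find a number $t_j$ such that at least $s/2$ vertices of $L_j$ are within distance $t_j$ of $z$. We start with $t_{i+1}=1$.

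Given $t_j$, Inequality \eqref{eq:missing} shows that all but at most $6\eps s$ vertices of $L_{j+1}$ are within distance $t_j+1$ of $z$. In particular, if $j+1$ is regular, we can take $t_{j+1}=t_j+1$. Otherwise, consider the part of each trail after its last edge leaving $B_j$. These last edges are distinct, so all but at most $6\eps s|L_j|\le7\eps s^2$ of the parts start within distance $t_j+1$ of $z$.

Suppose that the next regular index is $j'>j+1$, and put $U=B_{j'}\setminus B_j$. Follow each part up to the tail of its first edge leaving $B_{j'}$. These pieces lie in $U$, so by Proposition \ref{prop:sparse} at most $\eps s^2$ of them are longer than $3q|U|/(\eps s^2)$. Thus at least $(1-8\eps)s^2$ edges leaving $B_{j'}$ have their tail within distance
$$t_{j'}:=t_j+1+3q|U|/(\eps s^2)$$
of $z$. Since $|L_{j'+1}|\le(1+\eps)s$, these edges have at least $s/2$ distinct tails, as required. The sets $U$ that arise are disjoint and consist of $O(\Delta)$ layers in total. Hence $t_j\le j-i+O(\Delta)$ for every regular $j>i$.

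Finally, suppose that $j$ is the last regular index. Then $V\setminus(B_j\cup I)$ has $O(\Delta q)$ vertices, so $e(V\setminus B_j)=O(\Delta q^2)$ by (b) and Proposition \ref{prop:sparse}. All but at most $\eps s^2$ of the parts therefore have length $O(\Delta)$. It follows that all but at most $8\eps s^2$ vertices of $I$ are within distance $\kappa-i+O(\Delta)$ of $z$.

We have proved \eqref{eq:distance} on $I$ and on the layers $L_{j+1}$ with $j>i$ regular, with at most $8\eps s^2+6\eps s\kappa\le14\eps q^2+O(q)$ exceptions. Only $O(\Delta q)$ other vertices have $\lambda(v)\ge i-1$, so the claim holds.

\emph{Step 3: The partition.} Consider each $i\ge M'\Delta$ for which $i-1$, $i$, and $i+1$ are regular. This excludes $O(\Delta)$ indices. By \eqref{eq:missing}, at most $9\eps s$ vertices of $L_i$ are not rich, so at least $s/2$ are rich. At most $3sa_{i-1}+\beta_{i-1}$ pairs in $L_{i-1}\times L_i$ are not forward edges. By averaging, there is a rich $z_i\in L_i$ such that the set $Y_i$ of vertices in $L_{i-1}$ with a forward edge to $z_i$ satisfies
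$$|L_{i-1}\setminus Y_i|\le6a_{i-1}+2\beta_{i-1}/s.$$
Put $Y=\bigcup_i Y_i$, $R=V\setminus(I\cup Y)$, and $z(u)=z_i$ for $u\in Y_i$.

By \eqref{eq:excess} and $\sum_j\beta_j<n$, we have $|R|=O(\Delta q)$. Also $|F(I)|\le|L_0|=O(\Delta q)$ and $|z(Y)|\le\kappa$. This gives (a) for a suitable $M$ and all small $\eta$. As any two consecutive layers of $B_\kappa$ contain at least $2s$ vertices, $|Y^+|\ge\lfloor\kappa/2\rfloor s-|R|$, which gives (c) for small $\eta$. Lastly, (d) follows from \eqref{eq:distance} and $i\ge M'\Delta$, once $\eta$ is so small that $M'\Delta\le q/20$ and the number of exceptions is at most $15\eps q^2$.
\end{proof}

\subsection{The Upper Bound}

Fix an integer $c\ge3$ with $c-1\ge\max\{M/\eps,\,200/\eta^2\}$. Since $c$ is an absolute constant, the following statement gives the upper bound in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:detail}
If $G$ is minimally Eulerian and $n$ is sufficiently large, then $G^{K+c}$ is Hamiltonian.
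\end{theorem}

\begin{proof}
By the definition of $\kappa$ and Hall's theorem, there is a permutation $\sigma_0$ of $V$ with $\sigma_0(u)\in B_{\kappa+1}(F(u))$ for all $u$. Choose $p_0(u)\in F(u)$ with $d(p_0(u),\sigma_0(u))\le\kappa+1$. Then $p_0$ is a parent map, and
\begin{equation}\label{eq:first}
|B_{\kappa+1}(p_0(S))|\ge|S|\qquad\text{for all }S\subseteq V.
\end{equation}
If $\Delta>\eta q$, let $p=p_0$. Otherwise, apply Lemma \ref{lem:structure}, and let $p$ equal $z$ on $Y$ and $p_0$ elsewhere. Let $H$ be the hub set given by Lemma \ref{lem:merge}.

Suppose that \eqref{eq:hall} fails for some $S\subseteq V\setminus H^-$, and write $D_j=B_j(p(S))$. Then
\begin{equation}\label{eq:fail}
|D_K|<|S|+|H|,
\end{equation}
and Lemma \ref{lem:growth} gives
\begin{equation}\label{eq:grow}
|D_K\setminus D_j|\ge(K-j)^2/25\qquad\text{for }0\le j\le K-10.
\end{equation}

If $\Delta>\eta q$, then $|H|\le\eta^2q^2/100\le(\Delta-1)^2/25$. In this case \eqref{eq:first} and \eqref{eq:grow}, with $j=\kappa+1$, contradict \eqref{eq:fail}. We may therefore assume that $\Delta\le\eta q$. By Lemma \ref{lem:structure}(a), $|p(V)|\le M\Delta q$, and so
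$$|H|\le\eps\Delta q\le\eps q^2.$$
We distinguish three cases.

\emph{Case 1: $S\cap Y=\varnothing$.} Here $p(S)=p_0(S)$, so \eqref{eq:first} and \eqref{eq:fail} give $|D_K\setminus D_{\kappa+1}|<\eps\Delta q$. This set consists of $\Delta-1$ layers, which include at least $\Delta/3$ disjoint consecutive pairs. One such pair has at most $3\eps q$ vertices, so by \eqref{eq:layers} we have $\partial(D_j)\le\eps q^2$ for some $j<K$. Then $|S\setminus D_K|\le\eps q^2$ by \eqref{eq:enter}, and $|D_K\setminus S|\le2\eps q^2$ by \eqref{eq:fail}. As $S\subseteq I\cup R$, it follows that $|D_K\setminus I|\le3\eps q^2$. Lemma \ref{lem:structure}(b) and Proposition \ref{prop:sparse} now give
$$e(D_K)\le4n+9\eps q^3.$$
On the other hand, for $0\le j\le K/2$, Inequalities \eqref{eq:enter}, \eqref{eq:fail}, and \eqref{eq:grow} give
$$\partial(D_j)\ge|S|-|D_j|>|D_K\setminus D_j|-|H|\ge q^2/100-\eps q^2\ge q^2/200.$$
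The sets of edges leaving these balls are pairwise disjoint and lie within $D_K$. Hence $e(D_K)\ge q^3/400$. Since $9\eps<1/400$, this is a contradiction for large $n$.

\emph{Case 2: $S$ meets $Y$ but not $Y^+$.} Let $u_0$ minimize $\lambda$ on $S\cap Y$. Then $z(u_0)\in D_0$, and $\lambda(v)\ge\lambda(u_0)$ for all $v\in(S\setminus R)\cup Y^+$. By Lemma \ref{lem:structure}(d), all but at most $15\eps q^2$ of these vertices lie in $D_K$. So $|D_K|\ge|S|+q^2/3-16\eps q^2$, contradicting \eqref{eq:fail}.

\emph{Case 3: $S$ meets $Y^+$.} Let $u_0$ and $u_1$ minimize $\lambda$ on $S\cap Y$ and $S\cap Y^+$, respectively. Every $v\in S\setminus R$ satisfies $0\le\lambda(v)-\lambda(u_i)\le\kappa/2$ for some $i\in\{0,1\}$. Put $j=\lfloor\kappa/2+q/20\rfloor$. Applying Lemma \ref{lem:structure}(d) to $u_0$ and $u_1$ gives $|D_j|\ge|S|-31\eps q^2$. Since $K-j\ge9q/20$, Inequality \eqref{eq:grow} gives $|D_K\setminus D_j|\ge81\eps q^2$. So $|D_K|\ge|S|+50\eps q^2$, again contradicting \eqref{eq:fail}.

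Thus \eqref{eq:hall} holds, and $G^{K+c}$ is Hamiltonian by Lemma \ref{lem:merge}.
\end{proof}

\subsection{The Lower Bound}

We finish with a construction for every $n$. It uses the same counting obstruction as the example in \cite{CU}, but arranges the separating vertices in layers, as in a non-Eulerian example of \cite{AKS}.

\begin{example}\label{ex:lower}
Let $k=\lfloor\sqrt{n/2}-1/4\rfloor$, so that $n>2k^2+k$. We show that $h(n)\ge k+1$. This is trivial for $k=0$, and for $k=1$ it follows from the star with edges in both directions. Let $k\ge2$ and $b=k^2+\lfloor k/2\rfloor$, and note that $n\ge2b+1$.

For $1\le i\le k$, let $V_i=\{i\}\times\{1,\dots,k\}$ if $i$ is odd, and $V_i=\{i\}\times\{1,\dots,k+1\}$ if $i$ is even. These layers have $b$ vertices in total. Since $2k\le b+1\le k(k+1)$, the complete bipartite graph $K_{k,k+1}$ has a connected spanning subgraph $J$ with $b+1$ edges. For each edge $(x,y)$ of $J$, where $x\le k$ and $y\le k+1$, add a new vertex $v_{xy}$ and the dicycle
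$$v_{xy}\to(1,x)\to(2,y)\to(3,x)\to(4,y)\to\cdots\to v_{xy},$$
which visits each of $V_1,\dots,V_k$ once. Any edge of this dicycle determines $(x,y)$, so the dicycles are edge-disjoint. Their union is Eulerian, and it is connected because $J$ is. Replace one vertex $v_{xy}$ by a dipath on $n-2b$ vertices to obtain an $n$-vertex digraph $G$.

Deleting the layers from $G$ leaves $b+1$ components. Any dipath of $G$ between two of them visits all $k$ layers, so it has length at least $k+1$. Deleting the same $b$ vertices from $G^k$ therefore also leaves $b+1$ components, and $G^k$ is not Hamiltonian. Hence $h(n)\ge k+1>\sqrt{n/2}-1/4$.
\end{example}

\end{document}
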